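# Counting statistics for generalised partition functions: Exact weights for the Kappa distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing the Boltzmann factor by a generalised Lorentzian gives the Kappa-Fermi, Kappa-Bose and classical Kappa partition functions, which have been believed to rest on no counting statistics. We show that each of them does. The one-particle states are ordered by energy, and every gap between successive particles receives a fixed non-negative weight. For a gas in a box, without energy cut-off, we prove that the ordinary Gibbs sum with suitable weights reproduces the Kappa pressure and occupation numbers exactly in the thermodynamic limit. The weights are explicit and unique, and they reduce to those of Fermi, Bose and Boltzmann for $\kappa\to\infty$. More generally, a partition function has such weights if and only if the inverse fugacity is a completely monotone function of the pressure per state. This criterion rejects the second, so far untreated, form of the Kappa-Bose partition function. The Kappa-Bose gas is shown to condense. The Kappa-Fermi weights violate the exclusion principle, but a related counting respects it and has both a Fermi sea and a Kappa tail. The growth of the weights with the gap length is the slowest that permits a Kappa tail. The Bessel-Boltzmann distribution describes no three-dimensional gas of finite energy density.

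## 1 Introduction

The Kappa distribution entered space physics as a fit to electron spectra in the magnetotail (Vasyliunas, 1968). It has since become the standard description of plasmas with power law tails. Its relation to the entropy of Tsallis (1988) is well understood (Livadiotis and McComas, 2009). Its relation to the counting of states is not.

Treumann and Baumjohann (2016, hereafter TB) inserted a generalised Lorentzian into the grand partition function and obtained Kappa-Fermi and Kappa-Bose distributions. They regarded this as a departure from counting statistics, which they held to be incapable of producing such results. They also concluded that only the Boltzmann factor gives correct behaviour at zero temperature. A second form of the Bose partition function and the physical meaning of a Bessel-Boltzmann distribution were left unresolved. Their later quantum distributions (Treumann and Baumjohann, 2021) again rest on a substitution.

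Several other routes lead towards Kappa statistics (for a review see Korbel, 2026). One can define a multiplicity by exponentiating the desired entropy (Treumann, 1999), or deform the logarithm and the factorial (Suyari, 2006; Lima and Benetti, 2026). One can count the histories of a process with memory (Hanel et al., 2014). One can average over a temperature shared by all particles (Beck and Cohen, 2003; see also Davis, 2026), in which case each single large sample is still Maxwellian. Closest in spirit to a counting of states is Lynden-Bell statistics with a continuum of density levels, which yields power laws for a phase space fluid (Chavanis, 2006; Ewart et al., 2023). There is also an abstract existence theorem for lattice potentials with prescribed convex pressure (Kucherenko and Quas, 2022). To our knowledge, none of these supplies explicit weights for the configurations of indistinguishable particles that reproduce the partition functions of TB.

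We obtain such weights by correlating particles that are neighbours in energy. The tool is the Laplace transform method for one-dimensional fluids (Takahashi, 1942; for external fields see Percus, 1982). Counting by gaps is also familiar from exclusion statistics (Polychronakos, 1996) and constrained lattice gases (Krapivsky and Luck, 2023). What is new here is the solution of the inverse problem for generalised partition functions, the thermodynamic limit for the rapidly growing weights that result, and the consequences at low temperature.

## 2 Formulation

Put $\beta=1/T$, $\alpha=-\beta\mu$, $x=\beta\epsilon+\alpha$, $y=1+x/\kappa$ and $a=\kappa+r$, with $\kappa>0$. The partition functions of TB are products $\prod_{\mathbf p}\exp P(x_{\mathbf p})$ with

$$
P^F=\log(1+y^{-a}),\qquad P^B=-\log(1-y^{-a}),\qquad P^C=y^{-a} \tag{1}
$$

for fermions, bosons and their common classical limit. The occupation number is $n=-dP/dx$. We assume $a>3/2$, which is the condition for finite pressure. With the usual value $r=3/2$ it holds for all $\kappa>0$.

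Consider spinless non-relativistic particles in a periodic cube of volume $V$. Number the one-particle states so that $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$, with ties broken arbitrarily. The number $\Gamma_V(\epsilon)$ of states with $0<\epsilon_j\le\epsilon$ satisfies

$$
\Gamma_V(\epsilon)\le CV\epsilon^{3/2},\qquad \frac{\Gamma_V(\epsilon)}{V}\to\int_0^\epsilon D(\epsilon')\,d\epsilon',\qquad D(\epsilon)=D_0\sqrt\epsilon , \tag{2}
$$

where $D_0=(2m)^{3/2}/4\pi^2\hbar^3$. Here and below $C$ denotes constants independent of $V$.

We represent state $j$ by the cell $[j,j+1)$ on an axis $\xi$. In this cell we set $\epsilon(\xi)=\epsilon_j$, and we put $\epsilon(\xi)=0$ for $\xi<0$. A configuration of $N$ indistinguishable particles is a sequence $0=\xi_0\le\xi_1\le\dots\le\xi_N$, where $\xi_0$ only marks the origin. Its gaps are $\ell_i=\xi_i-\xi_{i-1}$.

A *neighbour counting* weights every gap by the same non-negative measure $w$ on $[0,\infty)$. Its grand partition function is

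$$
\Xi=\sum_{N=0}^\infty\int\prod_{i=1}^N w(d\ell_i)\,e^{-\beta\epsilon(\xi_i)-\alpha}. \tag{3}
$$

The measure $w$ does not depend on $T$, $\mu$ or $V$. We require that its total mass be infinite and that

$$
\hat w(\lambda)=\int e^{-\lambda\ell}\,w(d\ell)<\infty\qquad\text{for all }\lambda>0. \tag{4}
$$

Integrating over the positions inside the cells assigns a non-negative multiplicity to every set of integer occupation numbers. Equation (3) is therefore an ordinary Gibbs sum with the undeformed Boltzmann factor.

The three standard statistics are neighbour countings. Unit weights at $\ell=1,2,\dots$ give Fermi statistics, apart from leaving the single state $j=0$ empty. Unit weights at $\ell=0,1,2,\dots$ give Bose statistics. The choice $w(d\ell)=d\ell$ gives Boltzmann's factor $1/\prod_j n_j!$. With $u=e^{-\lambda}$ their transforms are

$$
\hat w^F_\infty=\frac{u}{1-u},\qquad \hat w^B_\infty=\frac1{1-u},\qquad \hat w^C_\infty=\frac1\lambda. \tag{5}
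$$

In general $\log\hat w$ is smooth and convex, and it decreases strictly from $+\infty$ to $x_0=\log w(\{0\})\ge-\infty$. Takahashi's relation

$$
\hat w\big(P(x)\big)=e^x,\qquad x>x_0, \tag{6}
$$

thus defines a smooth convex function $P$ which decreases to zero. We now show that $e^P$ is the effective partition function of one state.

## 3 Thermodynamic limit

We replace $\beta\epsilon+\alpha$ in Eq. (3) by a Lipschitz function $h(\epsilon)$ such that $h(0)>x_0$ and $h(\epsilon)-b\epsilon$ is non-decreasing for some $b>0$. Call the result $\Xi[h]$. We assume that

$$
\int^\infty\sqrt x\,P(x)\,dx<\infty, \tag{7}
$$

so that $\Pi[h]=\int_0^\infty D(\epsilon)P(h(\epsilon))\,d\epsilon$ is finite.

Sums over states converge to integrals in the usual way. If $F$ is continuous and decreases to zero, then $\sum_{j\ge1}F(\epsilon_j)=\int\Gamma_V\,d(-F)$. By Eq. (2) and dominated convergence, this sum divided by $V$ tends to $\int DF\,d\epsilon$ whenever the latter is finite.

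The idea is to read a configuration as the path of a random walk. Introduce the probability laws $Q_\lambda(d\ell)=e^{-\lambda\ell}w(d\ell)/\hat w(\lambda)$. Equation (6) gives

$$
e^{-x}\,w(d\ell)=e^{\lambda\ell}\,Q_\lambda(d\ell)\qquad\text{for }\lambda=P(x). \tag{8}
$$

Only values $\lambda\le\lambda_0=P(h(0))$ will occur. For these, convexity of $\log\hat w$ yields

$$
\int e^{-\ell}Q_\lambda(d\ell)=\frac{\hat w(\lambda+1)}{\hat w(\lambda)}\le\vartheta\equiv\frac{\hat w(\lambda_0+1)}{\hat w(\lambda_0)}<1. \tag{9}
$$

Consider a walk which moves in one direction with such step laws, where $\lambda$ may depend on the current position. By Markov's inequality, $k$ steps cover a distance of at most one with probability at most $e\vartheta^k$. The mean number of visits to any unit interval is therefore at most $U=e/(1-\vartheta)$.

*Upper bound.* Fix $0<\delta<b$ and put $h_\delta=h-\delta\epsilon$. The function $\lambda(\xi)=P(h_\delta(\epsilon(\xi)))$ is non-increasing. Since energies are non-negative,

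$$
\sum_{i=1}^N h(\epsilon(\xi_i))\ge\sum_{i=1}^N h_\delta(\epsilon(\xi_i))+\delta\,\epsilon(\xi_N).
$$

Translating the whole configuration so that $\xi_0\in[-1,0]$ can only lower the right-hand side. We average over these translations and use $\xi_N$ as the integration variable in place of $\xi_0$.

By Eq. (8), the factor belonging to particle $i$ becomes $e^{\lambda(\xi_i)\ell_i}Q_{\lambda(\xi_i)}(d\ell_i)$. Monotonicity gives $\sum_i\lambda(\xi_i)\ell_i\le\int_{-1}^\infty\lambda\,d\xi$. The product of the $Q$'s is the law of a walk descending from $\xi_N$. This walk must lie in $[-1,0]$ after $N$ steps, and the sum of these probabilities over $N$ is at most $U$. Hence

$$
\Xi[h]\le U\exp\Big(\int_{-1}^\infty\lambda(\xi)\,d\xi\Big)\int_{-1}^\infty e^{-\delta\epsilon(\xi)}\,d\xi . \tag{10}
$$

The last integral is $O(V)$. Thus $\Xi$ is finite, and $\limsup V^{-1}\log\Xi[h]\le\Pi[h_\delta]$. The right-hand side tends to $\Pi[h]$ as $\delta\to0$.

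*Lower bound.* Now put $\lambda(\xi)=P(h(\epsilon(\xi)))$ and apply Eq. (8) at the lower end of each gap. The weight of a configuration becomes

$$
e^{h(0)-h(\epsilon(\xi_N))}\prod_{i=1}^N e^{\lambda(\xi_{i-1})\ell_i}\,Q_{\lambda(\xi_{i-1})}(d\ell_i).
$$

The $Q$'s now describe a walk ascending from the origin. Let $L=MV$ with $M$ fixed, and retain only the configurations with $\xi_{N-1}\le L<\xi_N\le2L$. For them $\sum_i\lambda(\xi_{i-1})\ell_i\ge\int_0^L\lambda\,d\xi$.

The walk visits $[0,L]$ at most $U(L+1)$ times on average, so it passes $L$ with probability one. As $V\to\infty$ the energy $\epsilon(2L)$ stays bounded. Hence $\lambda\ge\lambda_1>0$ on $[0,L]$, with $\lambda_1$ independent of $V$. A step taken from $[0,L]$ is longer than $L$ with probability at most $e^{-h(0)}\hat w(\lambda_1/2)e^{-\lambda_1L/2}$. The first position beyond $L$ therefore lies in $(L,2L]$ with probability $1-o(1)$, and

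$$
\Xi[h]\ge(1-o(1))\exp\Big(h(0)-h(\epsilon(2L))+\int_0^L\lambda(\xi)\,d\xi\Big). \tag{11}
$$

Letting $V\to\infty$ and then $M\to\infty$ gives $\liminf V^{-1}\log\Xi[h]\ge\Pi[h]$. This half of the argument does not use Eq. (7), so the pressure is infinite when Eq. (7) fails.

*Occupation numbers.* Take $h=\beta\epsilon+\alpha+t\varphi(\epsilon)$, with $\varphi$ Lipschitz and $|t|$ small. The ratio of $\Xi[h]$ to its value at $t=0$ is the average of $\exp(-t\sum_i\varphi(\epsilon(\xi_i)))$. The limit $\Pi[h]$ has derivative $-\int D\varphi\,n\,d\epsilon$ at $t=0$, where $n=-dP/dx$. Differentiation under the integral is justified by convexity in $t$. The exponential Chebyshev inequality, applied with small $t$ of either sign, completes the proof of the following result.

*For every neighbour counting that obeys Eq. (7), every $\beta>0$ and every $\alpha>x_0$,*

$$
\frac{\log\Xi}{V}\to\int_0^\infty D(\epsilon)P(x)\,d\epsilon,\qquad
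\frac1V\sum_{i=1}^N\varphi(\epsilon(\xi_i))\to\int_0^\infty D(\epsilon)\varphi(\epsilon)\,n(x)\,d\epsilon . \tag{12}
$$

*In the second limit, any fixed deviation has a probability that is exponentially small in $V$.*

The mean values converge as well, being derivatives of convergent convex functions of $t$. The choices $\varphi=1$ and $\varphi=\epsilon$ show that the particle density $N/V$ and the energy density $E/V$ become sharp.

Let $W$ be the total multiplicity of the configurations in which both densities lie within $\delta$ of their limits. Then $W=\Xi\exp(\beta\langle E\rangle+\alpha\langle N\rangle+O(\delta V)+o(V))$. For $V\to\infty$ followed by $\delta\to0$, Boltzmann's entropy per volume is therefore

$$
\mathcal S=\lim\frac{\log W}{V}=\int_0^\infty D(\epsilon)\,s(x)\,d\epsilon,\qquad s=P+xn. \tag{13}
$$

We can now reverse the question. Let $Z(x)$ be a generalised partition function of one state, given on a half-line of $x$. Suppose that $\log Z$ is smooth, decreases strictly to zero and satisfies Eq. (7). Let $X(\lambda)$ be its inverse function.

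By Eq. (12), a neighbour counting reproduces the pressure and occupation numbers of $Z$ exactly when $P=\log Z$. By Eq. (6), this means $\hat w=e^X$. Bernstein's theorem states that the Laplace transforms of non-negative measures on $[0,\infty)$ are precisely the completely monotone functions on $(0,\infty)$, and that the transform determines the measure (Feller, 1971, Ch. XIII). Being analytic, a transform is in turn determined by its values on an interval. We obtain the criterion:

*The function $Z$ has a neighbour counting if and only if $e^{X(\lambda)}$ extends to $0<\lambda<\infty$ with*

$$
(-1)^k\frac{d^k}{d\lambda^k}\,e^{X(\lambda)}\ge0,\qquad k=0,1,2,\dots \tag{14}
$$

*The counting is then unique.*

For the functions in Eq. (1) the inversion is immediate. Each satisfies $\hat w_\infty(P)=y^a$, with the corresponding $\hat w_\infty$ from Eq. (5). Since $x=\kappa(y-1)$, the required transform is

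$$
\hat w_\kappa=\exp\Big[\kappa\big(\hat w_\infty^{1/a}-1\big)\Big]=e^{-\kappa}\sum_{k=0}^\infty\frac{\kappa^k}{k!}\,\hat w_\infty^{\,k/a}. \tag{15}
$$

In the next three sections we invert this series term by term and find non-negative weights in each case. *Thus all three Kappa partition functions are thermodynamic limits of ordinary Gibbs sums.* For $\kappa\to\infty$ at fixed $r$ one has $\hat w_\kappa\to\hat w_\infty$, and the standard countings are recovered.

## 4 Fermi partition function

Write $(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1)$, with $(\gamma)_0=1$. The binomial series gives $(\hat w^F_\infty)^\gamma=\sum_j(\gamma)_j\,u^{\gamma+j}/j!$. Equation (15) is therefore the transform of

$$
w^F_\kappa=e^{-\kappa}\sum_{k,j=0}^\infty\frac{\kappa^k}{k!}\,\frac{(k/a)_j}{j!}\;\delta_{j+k/a}, \tag{16}
$$

where $\delta_\ell$ is a unit weight at gap length $\ell$. All coefficients are non-negative, and $x_0=-\kappa$. For every $\mu<\kappa T$, Eq. (12) yields the Kappa-Fermi distribution of TB,

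$$
n^F=\frac{a/\kappa}{y\,(y^a+1)}. \tag{17}
$$

The measure (16) gives positive weight to gaps shorter than one, including the gap zero. Several particles can therefore share a state. By uniqueness, no neighbour counting yields Eq. (17) and also obeys the exclusion principle. Accordingly, $n^F$ diverges as $x\to-\kappa$, and no Fermi sea forms.

This defect is not inherent in Kappa tails. Let us admit only integer gaps of length at least one, and give a run of $\ell$ empty states below a particle the weight

$$
w_\ell=e^{-\kappa}\sum_{k=0}^\infty\frac{\kappa^k}{k!}\,\frac{(k/a)_\ell}{\ell!},\qquad
\sum_{\ell=0}^\infty w_\ell u^\ell=\exp\Big[\kappa\big((1-u)^{-1/a}-1\big)\Big]. \tag{18}
$$

This counting obeys the exclusion principle. It has $\hat w=u\sum_\ell w_\ell u^\ell$ and $x_0=-\infty$, so every chemical potential is allowed. With $e^{-P}=1-z^{-a}$, Eq. (6) gives the distribution in parametric form,

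$$
x=\kappa(z-1)+\log(1-z^{-a}),\qquad n=\frac1{1+(\kappa/a)\,z\,(z^a-1)},\qquad z>1. \tag{19}
$$

The occupation falls from one to zero as $x$ runs over the real axis. For large $x$ it has the same tail $(a/\kappa)y^{-a-1}$ as Eq. (17). For $T\to0$ at fixed $\mu>0$ it becomes the Fermi step. Such a step is also known for nonextensive Fermi distributions obtained by integral transforms (Hasegawa, 2009). Here it follows from a counting of states.

The low temperature entropy has a closed form. Put $R=P-\max(-x,0)$, so that $s=R-x\,dR/dx$ for $x\ne0$. By Eq. (19), both $R$ and $s$ are $O(x^{-a})$ for $x\to+\infty$ and exponentially small for $x\to-\infty$. Since $a>3/2$, dominated convergence in Eq. (13) and an integration by parts give

$$
\frac{\mathcal S}{T}\to D(\mu)\int_{-\infty}^\infty s\,dx=2D(\mu)\int_{-\infty}^\infty R\,dx .
$$

The last integral is the area between the curves $x=-\lambda$ and $x=\log\hat w(\lambda)$ in the half-plane $\lambda>0$. Integrating over $\lambda$ shows that it equals $\kappa\int_0^1[(1-u)^{-1/a}-1]\,du/u$. In terms of the digamma function $\psi$,

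$$
\mathcal S=2\kappa\big[\psi(1)-\psi(1-1/a)\big]\,D(\mu)\,T+o(T). \tag{20}
$$

The third law is satisfied. For $\kappa\to\infty$ the coefficient tends to Sommerfeld's value $\pi^2/3$.

## 5 Bose partition function

For bosons, Eq. (15) is exactly the generating function in Eq. (18). The Kappa-Bose counting therefore lives on the ordinary Bose configurations and gives the integer gap $\ell$ the weight $w_\ell$. The first weights are

$$
w_0=1,\qquad w_1=\frac\kappa a,\qquad w_2=\frac{\kappa(\kappa+a+1)}{2a^2}.
$$

Generating functions of this form also occur for random permutations with growing cycle weights (Ercolani and Ueltschi, 2014). Here $x_0=0$, and for all $\mu<0$ Eq. (12) gives

$$
n^B=\frac{a/\kappa}{y\,(y^a-1)}. \tag{21}
$$

This is the distribution of TB, apart from a misprinted overall sign there.

The analogue of Planck's combinatorial formula follows at once. Place $N$ particles in $G$ states, and weight also the gap from the last particle to the last state. The total weight is the coefficient of $u^{G-1}$ in $\hat w_\kappa^{N+1}$,

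$$
W_\kappa(N,G)=e^{-\kappa(N+1)}\sum_{k=0}^\infty\frac{[\kappa(N+1)]^k}{k!}\,\frac{(k/a)_{G-1}}{(G-1)!}\;\xrightarrow[\kappa\to\infty]{}\;\binom{N+G-1}{N}. \tag{22}
$$

Like Boltzmann's $G^N/N!$, these multiplicities need not be integers. They can be made so if desired. The terms with $k\ge a$ in Eq. (18) show that $\inf_\ell w_\ell>0$. Giving each particle a fixed degeneracy $g\ge1/\inf_\ell w_\ell$ merely shifts $\alpha$ by $\log g$. Every configuration then has weight at least one. Rounding these weights up changes them by less than a factor of two, which leaves all limits intact.

*Condensation.* Critical densities of deformed Bose distributions have been calculated formally (e.g., Salasnich, 2000). With a probability law for the configurations, condensation can be proved. Since $n^B\le1/x$ and $a>3/2$, the density

$$
\rho_c=D_0T^{3/2}\int_0^\infty\sqrt x\,n^B(x)\,dx
$$

is finite. Fix $\rho>\rho_c$ and choose $\alpha=\alpha_V$ so that $\langle N\rangle=\rho V$. Equation (12) forces $\alpha_V\to0$.

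Because $w_0=1$, the multiplicity of a configuration depends only on which excited states are occupied. Given this set, the occupation numbers are geometrically distributed. Hence

$$
\langle n_0\rangle=\frac1{e^\alpha-1},\qquad \langle n_j\rangle\le\frac1{1-e^{-\beta\epsilon_j}}\le1+\frac1{\beta\epsilon_j}\quad(j\ge1). \tag{23}
$$

The first relation gives $1/\alpha_V=O(V)$. By Eq. (2), the second shows that the excited states below a small energy $\eta$ hold $O(V\sqrt\eta)$ particles on average.

Now take $\varphi=\min(1,\epsilon/\eta)$ and $h=\beta\epsilon+\alpha_V+t\varphi$. The gap $\ell=1$ alone gives, in Eq. (9),

$$
1-\vartheta\ge(1-e^{-1})\,w_1e^{-\alpha_V-P^B(\alpha_V)}\ge\alpha_V/C .
$$

Thus $U=O(V)$. The interval $-1\le\xi<1$ contributes $O(\log V)$ to the exponent in Eq. (10), and the rest of the exponent is bounded by its value at $\alpha=0$. For a lower bound, replace $\alpha_V$ by a fixed positive $\alpha$, which we send to zero after $V\to\infty$. Together these bounds give $V^{-1}\log\Xi[h]\to\Pi[\beta\epsilon+t\varphi]$.

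By convexity in $t$, the mean of $V^{-1}\sum_i\varphi$ tends to $\int D\varphi\,n^B(\beta\epsilon)\,d\epsilon$. This mean differs from the density of excited particles by $O(\sqrt\eta)$. Letting $\eta\to0$, we find

$$
\langle n_0\rangle/V\to\rho-\rho_c. \tag{24}
$$

*The Kappa-Bose gas condenses, and the condensation becomes complete as $T\to0$.*

*The second form.* TB also proposed putting the occupation number inside the Lorentzian,

$$
Z_2(x)=\sum_{m=0}^\infty(1+mx/\kappa)^{-a}=(\kappa/x)^a\,\zeta(a,\kappa/x),
$$

where $\zeta$ is the Hurwitz zeta function. For $x\to0$ the Euler-Maclaurin formula gives the asymptotic series

$$
xZ_2\sim\frac\kappa{a-1}+\frac x2+\kappa\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,(a)_{2k-1}\Big(\frac x\kappa\Big)^{2k}. \tag{25}
$$

The Bernoulli numbers satisfy $|B_{2k}|/(2k)!\sim2(2\pi)^{-2k}$, so this series diverges for every $x\ne0$.

Suppose that $Z_2$ had a neighbour counting. By Eq. (6) and analytic continuation, $e^x=\int u^\ell w(d\ell)$ for all $x>0$, with $u=1/Z_2$. By Eq. (25), $u$ has an asymptotic power series in $x$ with non-zero linear term. Inverting it gives $e^x\sim\sum_jc_ju^j$, with $c_0=1$ and $c_1\ne0$.

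A non-negative measure whose transform is $c_ju^j+o(u^j)$ for $u\to0$ has no mass below $\ell=j$ and has mass $c_j$ at $\ell=j$. Removing these point masses one after another shows that $w=\sum_jc_j\delta_j$. The series $\sum_jc_ju^j$ then converges to $e^x$ for $0<u<1$. It follows that $u$, and hence $x/u=xZ_2$, is analytic in $x$ at $x=0$. This contradicts the divergence of Eq. (25).

*Of the two Kappa-Bose partition functions of TB, only the first has a neighbour counting.*

## 6 Classical limit

The function $\lambda^{-\gamma}$ is the transform of $\ell^{\gamma-1}d\ell/\Gamma(\gamma)$. In the classical case Eq. (15) thus gives

$$
w^C_\kappa(d\ell)=e^{-\kappa}\Big[\delta_0(d\ell)+\sum_{k=1}^\infty\frac{\kappa^k\,\ell^{\,k/a-1}}{k!\,\Gamma(k/a)}\,d\ell\Big]. \tag{26}
$$

This measure is again non-negative, with $x_0=-\kappa$. By Eq. (12) it yields

$$
n^C=\Big(1+\frac r\kappa\Big)\Big[1+\frac{\beta(\epsilon-\mu)}\kappa\Big]^{-(\kappa+r+1)} \tag{27}
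$$

for all $\mu<\kappa T$, including the value $\mu=0$ used in space plasma applications. The Kappa shape is shown by a single typical configuration of a large system, without any average over temperatures.

Put $f=\kappa n^C/a$ and $q=a/(a+1)$. Then $P^C=f^q$ and $xn^C=a(f^q-f)$, so that Eq. (13) becomes

$$
s=\frac{f^q-f}{1-q}+f. \tag{28}
$$

Up to a term proportional to the particle number, this is the Tsallis entropy. It has been obtained as the ordinary logarithm of a multiplicity.

## 7 Discussion of the correlations

The belief that counting cannot produce Kappa distributions is correct for a wide class of weights, whose boundary we can now locate. Give the Bose or Fermi configurations arbitrary multiplicities $\Omega\ge0$, not necessarily of product form. Suppose that

$$
\Omega\le\prod_{i=1}^N\exp\big[C(1+\ell_i^{\,\sigma})\big],\qquad 0<\sigma<\frac1{a+1}. \tag{29}
$$

This class contains all weights bounded by $e^{CN}$. In particular, at fixed temperature it contains the Boltzmann weight of every configuration energy that is bounded below by a multiple of $-N$.

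The right-hand side of Eq. (29) is itself a neighbour counting. Maximising $C\ell^\sigma-\lambda\ell/2$ over $\ell$ shows that it has $\log\hat w=O(\lambda^{-\sigma/(1-\sigma)})$ for $\lambda\to0$. Equation (6) then gives $P=O(x^{1-1/\sigma})$, which satisfies Eq. (7). By Eq. (12), the pressure belonging to $\Omega$ is bounded above by $C\alpha^{5/2-1/\sigma}$ for large $\alpha$ and fixed $\beta$. The Kappa pressures are of order $\alpha^{3/2-a}$, which decays more slowly. *No weights obeying Eq. (29) reproduce a Kappa partition function.*

On the other hand, the weights (18) satisfy $w_\ell\le e^{\lambda\ell}\hat w^B_\kappa(\lambda)$ for all $\lambda>0$. Choosing $\lambda=\ell^{-a/(a+1)}$ gives $\log w_\ell\le C\ell^{1/(a+1)}$. They therefore attain the smallest possible exponent.

This gives the Kappa index a microscopic meaning. A particle gains entropy by leaving a long stretch of states empty below itself, and this gain offsets part of the Boltzmann penalty for its energy. The exponent $\kappa+r+1$ of the tail is the reciprocal of the exponent with which this entropy grows.

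## 8 Bessel partition functions

TB also tried the factor $I_\nu(-x)$. Its modulus grows exponentially with $x$, so $\log Z$ does not tend to zero and there is no neighbour counting.

They left open the physical meaning of their classical Bessel-Boltzmann distribution. The expansion $I_{\nu+1}/I_\nu=1-(2\nu+1)/2x+O(x^{-2})$ suffices to decide this. It gives

$$
n=\frac{\nu-I_{\nu+1}(x)/I_\nu(x)}{1+x}=\frac{\nu-1+(2\nu+1)/2x+O(x^{-2})}{1+x}. \tag{30}
$$

For $0<\nu<1$ the occupation is negative at high energy. For $\nu>1$ it falls off as $x^{-1}$, and for $\nu=1$ as $x^{-2}$. In both cases $\int\epsilon Dn\,d\epsilon$ diverges. Hence no $\nu>0$ describes a three-dimensional gas of finite energy density, whatever the counting.

The further Bessel-modified Kappa distributions of TB can fall off faster. For them Eq. (14) is the relevant test, which we have not carried out.

## 9 Conclusion

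The Kappa partition functions do not require a departure from Gibbs' prescription. They are the thermodynamic limits of Gibbs sums with the gap weights (16), (18) and (26). Within neighbour countings these weights are unique, and Eq. (14) determines which other generalised partition functions arise in the same way. The condition is a real restriction, since it separates two Kappa-Bose partition functions that coincide for $\kappa\to\infty$.

Power law tails are also compatible with quantum degeneracy. The same weights (18) give a Bose gas that condenses and a Fermi gas with a filled sea and vanishing entropy at $T=0$.

The weights describe correlations between particles that are adjacent in energy. We have not derived them from plasma dynamics. Whether wave-particle scattering or another collisionless process generates such correlations remains open.

## References

Beck, C. and Cohen, E. G. D.: Superstatistics, Physica A, 322, 267, 2003.

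Chavanis, P.-H.: Coarse-grained distributions and superstatistics, Physica A, 359, 177, 2006.

Davis, S.: Kappa distributions as asymptotic marginals of exponential family ensembles, arXiv:2608.03960, 2026.

Ercolani, N. M. and Ueltschi, D.: Cycle structure of random permutations with cycle weights, Random Struct. Algorithms, 44, 109, 2014.

Ewart, R. J., Nastac, M. L., and Schekochihin, A. A.: Non-thermal particle acceleration and power-law tails via relaxation to universal Lynden-Bell equilibria, arXiv:2304.03715, 2023.

Feller, W.: An Introduction to Probability Theory and Its Applications, Vol. II, 2nd edn., Wiley, 1971.

Hanel, R., Thurner, S., and Gell-Mann, M.: How multiplicity determines entropy and the derivation of the maximum entropy principle for complex systems, Proc. Natl. Acad. Sci. USA, 111, 6905, 2014.

Hasegawa, H.: Bose-Einstein and Fermi-Dirac distributions in nonextensive quantum statistics: Exact and interpolation approaches, arXiv:0904.2399, 2009.

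Korbel, J.: Foundations of entropy in complex systems, arXiv:2606.16312, 2026.

Krapivsky, P. L. and Luck, J. M.: A renewal approach to configurational entropy in one dimension, arXiv:2302.08852, 2023.

Kucherenko, T. and Quas, A.: Flexibility of the pressure function, Commun. Math. Phys., 2022, arXiv:2108.00451.

Lima, J. A. S. and Benetti, M. H.: Deriving Tsallis entropy from first principles, arXiv:2611.12441, 2026.

Livadiotis, G. and McComas, D. J.: Beyond kappa distributions: Exploiting Tsallis statistical mechanics in space plasmas, J. Geophys. Res., 114, A11105, 2009.

Percus, J. K.: One-dimensional classical fluid with nearest-neighbor interaction in arbitrary external field, J. Stat. Phys., 28, 67, 1982.

Polychronakos, A. P.: Probabilities and path-integral realization of exclusion statistics, Phys. Lett. B, 365, 202, 1996.

Salasnich, L.: BEC in nonextensive statistical mechanics, Int. J. Mod. Phys. B, 14, 405, 2000.

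Suyari, H.: Mathematical structures derived from the $q$-multinomial coefficient in Tsallis statistics, Physica A, 368, 63, 2006.

Takahashi, H.: Proc. Phys.-Math. Soc. Japan, 24, 60, 1942.

Treumann, R. A.: Kinetic theoretical foundation of Lorentzian statistical mechanics, Phys. Scripta, 59, 19, 1999.

Treumann, R. A. and Baumjohann, W.: Generalised partition functions: Inferences on phase space distributions, arXiv:1604.05295, 2016.

Treumann, R. A. and Baumjohann, W.: Olbert's kappa Fermi and Bose distributions, arXiv:2103.08905, 2021.

Tsallis, C.: Possible generalization of Boltzmann-Gibbs statistics, J. Stat. Phys., 52, 479, 1988.

Vasyliunas, V. M.: A survey of low-energy electrons in the evening sector of the magnetosphere with OGO 1 and OGO 3, J. Geophys. Res., 73, 2839, 1968.
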